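\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\def\tr{\mathop{\rm tr}\nolimits}
\def\Ric{\mathop{\rm Ric}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{{\rm P}}
\newcommand{\ddb}{i\partial\bar\partial}

\title{Spectral curves and folded hyperk\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g>1$ with canonical bundle $K$. The higher Teichm\"uller space of flat $SL(n,\R)$-connections on $\Sigma$ is parametrized by holomorphic differentials of degrees $2$ to $n$, the coefficients of the characteristic polynomial of a Higgs field \cite{Hit1}. In \cite{Hit2} Hitchin proposed a version for $n=\infty$. Its points are hyperk\"ahler metrics on disc bundles $D\subset T^*\Sigma$ which degenerate along the boundary in a {\it fold}. Integrating powers of the canonical 1-form over the fibres gives differentials $\alpha_m\in H^0(\Sigma,K^m)$, and the expectation is that differentials should both produce such a metric and determine it. This paper is about the global form of these two questions.

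Hitchin proved local existence near a real analytic fold and computed first order deformations. He also showed that the {\it canonical model}, which comes from the hyperbolic metric, is the only $S^1$-invariant example. Biquard \cite{Biq} then proved that the folded metrics near the canonical model form a manifold parametrized by differentials, and he formulated the general question as a Monge-Amp\`ere problem with free boundary. His family is taken up again in \cite{Hit3}. To our knowledge, the only examples in $T^*\Sigma$ known so far are these perturbations and the family given by $SL(2,\R)$, and the only global uniqueness theorem is the one which assumes circle symmetry.

Our first result is global existence (Theorem \ref{exist}). For every $n$, {\it every} polynomial $P=w^n+q_1w^{n-1}+\dots+q_n$ with $q_j\in H^0(\Sigma,K^j)$ determines a unique solution of the free boundary problem adapted to its spectral curve. This is a smooth hyperk\"ahler metric on a bounded open neighbourhood of the curve, and its differentials are the normalized power sums of the roots of $P$. There is no smallness assumption, and the curve may be singular or non-reduced. The metric is folded in a weak sense: its K\"ahler form extends by zero to a closed current with continuous potential, and no mass is left on the boundary. The potential satisfies a gradient bound whose constant at the boundary is exactly that of a smooth fold.

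The second result concerns uniqueness among Hitchin's smoothly folded metrics. We show that such a metric is determined by its differentials as soon as $\Vert\alpha_m\Vert\le 4\pi\cdot10^{-4m}$ for all $m\ge1$ (Theorem \ref{small}). Nothing is assumed about its symmetry or its distance from the canonical model, and Hitchin's uniqueness theorem is contained in the case $\alpha_m=0$. We also show that the differentials separate metrics in a neighbourhood of {\it any} folded metric (Theorem \ref{local}), and that they characterize each $SL(2,\R)$ example among those with star-shaped fibres (Theorem \ref{teich}).

The third result is that the weak fold cannot be avoided. For each $n$, only a bounded set of traceless polynomials $P$ can come from smoothly folded disc bundles, and the same is true of a single differential of any degree (Theorem \ref{large}). So the existence half of the conjecture, read as saying that all differentials occur for disc bundles, is false. Two things are not proved here: regularity of the free boundary in Theorem \ref{exist}, and uniqueness for arbitrary large differentials.

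The method is to treat the spectral curve as an obstacle. The model in one complex variable is the theory of quadrature domains and partial balayage \cite{Sak},\cite{GS}, and the obstacle problem for the real Monge-Amp\`ere equation is studied in \cite{Sav},\cite{HTW}. Our approximating equations are in the spirit of Berman's zero temperature limit \cite{Ber}, and our gradient bound is of the type introduced by Modica \cite{Mod}. The main analytic point is that this bound can be proved in the unknown metric itself. It then allows the second order estimate to be localized away from the free boundary.

\section{Folds and potentials}

Write $p:X=T^*\Sigma\rightarrow\Sigma$, with local coordinates $(z,w)\mapsto wdz$ and holomorphic symplectic form $\omega_2+i\omega_3=dw\wedge dz$. Let $\bar X=\PP(1\oplus K)$ be its compactification. Let $k\,dzd\bar z$ be the metric of curvature $-1$ and put $\phi=\log k$, so that $\omega_\Sigma=\ddb\phi$ is the area form. Norms of differentials and distances in a fibre are measured with this metric. In particular $r=\vert w\vert/\sqrt k$ is the radius. When working in a single fibre we choose $z$ so that $k=1$ there.

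A {\it weight} is a function, given in each chart, whose difference with $\phi$ is globally defined. An example is $\log\vert w\vert^2$. If $\omega_1=\ddb u$ is positive, the hyperk\"ahler condition $\omega_1^2=\omega_2^2$ reads
\begin{equation}
\det u:=u_{z\bar z}u_{w\bar w}-\vert u_{z\bar w}\vert^2=\tfrac14 .
\label{MA}
\end{equation}

By a {\it folded metric} we mean the structure of \cite{Hit2}, with the Higgs field embedding the disc bundle. Thus $M\rightarrow\Sigma$ is an $S^2$-bundle, and $\tau$ is a fibrewise reflection fixing a circle bundle $N$, locally $x\mapsto -x$. The Higgs field identifies $M/\tau$, with $x^2$ as boundary coordinate, with a smooth disc subbundle $\bar D\subset X$. The form $\omega_1$ is smooth and closed on $M$, satisfies $\tau^*\omega_1=-\omega_1$, and is symplectic of area $4\pi$ on each sphere. On the interior $D$ it is a K\"ahler form with $\omega_1^2=\omega_2^2$. The differentials are
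$$\alpha_m=2\left(\int_{D_z}w^m\omega_1\right)dz^m .$$
We write $U_z$ for the complement of $\bar D_z$ in its fibre. It is connected.

We shall use the following facts from \cite{BT}. For continuous plurisubharmonic functions $u,v$, the product $\ddb u\wedge\ddb v$ is a positive measure, and it is weakly continuous under uniform convergence. If $(\ddb u)^2\ge(\ddb v)^2$ on a ball and $u\le v$ on its boundary, then $u\le v$ on the ball.

A {\it weakly folded metric} is a bounded open set $D\subset X$ together with a continuous plurisubharmonic weight $u$ on $X$ such that:
\begin{itemize}
\item $u-\log\vert w\vert^2\rightarrow0$ at infinity;
\item on $D$ the weight $u$ is smooth and satisfies (\ref{MA});
\item the current $\ddb u$, its restriction $\mu_z$ to each fibre, and the measure $(\ddb u)^2$ have no mass outside $D$.
\end{itemize}
Then $\omega_1=\ddb u$ defines a hyperk\"ahler metric on $D$. Each $\mu_z$ has mass $2\pi$, and
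\begin{equation}
u(z,w)=\frac1{2\pi}\int_{D_z}\log\vert w-w'\vert^2\,d\mu_z(w').
\label{pot}
\end{equation}
Near infinity this is the pluriharmonic weight
\begin{equation}
\log\vert w\vert^2-2\re\sum_{m\ge1}\frac{\alpha_m}{4\pi m\,w^m}.
\label{series}
\end{equation}
So the $\alpha_m$ are holomorphic, and to give them is to give the germ of $u$ at infinity. Moreover $u$ defines a continuous metric on the line bundle over $\bar X$ associated to the zero section, whose self-intersection is $2g-2$. Hence
\begin{equation}
\int_X(\ddb u)^2=8\pi^2(g-1).
\label{vol}
\end{equation}

\begin{prp}\label{fold}
A folded metric is weakly folded. Furthermore its potential $u$ is $C^1$ along the fibres, with $u_w$ continuous on $X$.
\end{prp}

\begin{prf}
Let $d$ be the signed distance to $\partial D_z$ in the fibre, positive inside. Since $x^2$ is a boundary coordinate and $\omega_1$ is odd, the restriction $\mu_z$ of $\omega_1$ has density $d^{-1/2}$ times a smooth positive function near the boundary. So discs of radius $\rho$ have mass $O(\rho^{3/2})$, uniformly in $z$. If we define $u$ by (\ref{pot}), it follows that $u$ and $u_w$ are continuous.

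The form $\omega_1$ restricts to zero on $N$, so by Stokes's theorem its extension by zero to $X$ is a closed positive current. Over a disc in $\Sigma$ write it as $\ddb v$ with $v$ plurisubharmonic. For large $\vert w\vert$ we have $v=c\log\vert w\vert^2+\re\sum_{j\in{\bf Z}}c_j(z)w^j$ with $c_j$ holomorphic, and we may subtract from $v$ the terms with $j\ge0$. On almost every fibre $v-u$ is then harmonic and equal to $(c-1)\log\vert w\vert^2+o(1)$, so it vanishes. Since $u$ is continuous, $v=u$ everywhere.

It remains to see that $(\ddb u)^2$ has no mass on $\partial D$. Formula (\ref{vol}) holds for $u$, by the same argument as above. On the other hand, the relative class of $\omega_1$ on the disc bundle is $2\pi$ times the Thom class, and the Euler number is $2g-2$. Thus $\int_D\omega_1^2=8\pi^2(g-1)$ accounts for all the mass.
\end{prf}

\begin{ex}
The canonical model has $D=\{r<1\}$. With $x=\sqrt{1-r^2}$ its potential on $D$ is $\log\vert w\vert^2+f$, where
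$$f=\log\frac{1+x}{1-x}-2x=\tfrac23x^3+\cdots,\qquad \vert\partial f\vert^2=\frac{2x^3}{1-x^2},$$
the norm being taken with respect to $\omega_1$. So $f$ vanishes to order $3/2$ at $\partial D$, and $\vert\partial f\vert^2/f\rightarrow3$ there.
\end{ex}

\section{Comparison}

All of our uniqueness statements will be reduced to an inequality outside one of the domains.

\begin{prp}\label{comp}
Let $(D,u)$ be weakly folded. Let $u'$ be a continuous plurisubharmonic weight with $u'-\log\vert w\vert^2\rightarrow0$ at infinity and $(\ddb u')^2\le\omega_2^2$. If $u\le u'$ outside $D$, then $u\le u'$ everywhere. If in addition $u'$ is the potential of a folded metric, then $u=u'$.
\end{prp}

\begin{prf}
For $\lambda>1$ put $u_\lambda(z,w)=u(z,\lambda w)-\log\lambda^2$, and define $u'_\lambda$ likewise. As $\lambda\rightarrow1$ these converge uniformly to $u$ and $u'$. Outside $\lambda^{-1}D$ we have $u_\lambda-u'\le u'_\lambda-u'=o(1)$. So if $u>u'$ somewhere, then for $\lambda$ close to $1$ the function $u_\lambda-u'$ attains its maximum $c$ at a point of $\lambda^{-1}D$.

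Near that point $u_\lambda$ is smooth and strictly plurisubharmonic, with $\det u_\lambda=\lambda^2/4$. Take coordinates $\zeta$ centred there and a small ball $\vert\zeta\vert\le\rho$. For small $\epsilon>0$ the function $u_\lambda-c+\epsilon(\rho^2-\vert\zeta\vert^2)$ is plurisubharmonic with determinant greater than $1/4$. It is at most $u'$ on the boundary and exceeds $u'$ at the centre. This contradicts the comparison principle of \cite{BT}.

Now let $(D',u')$ be folded. On $U'_z$ the function $u-u'$ is subharmonic and nonpositive, and it is harmonic near infinity with limit zero. Since $U'_z$ is connected, it vanishes. Thus $u'=u$ outside $D'$, and the first part with the roles exchanged gives $u'\le u$.
\end{prf}

\section{Global existence}

\subsection{Spectral curves}

Let $P=w^n+q_1w^{n-1}+\dots+q_n$ with $q_j\in H^0(\Sigma,K^j)$. Let $S\subset X$ be its zero set and $\lambda_1,\dots,\lambda_n$ its roots in a fibre. The weight
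$$h=\frac1n\log\vert P\vert^2$$
is pluriharmonic off $S$. We say that a weakly folded metric is {\it adapted} to $P$ if
$$u\ge h,\qquad D=\{u>h\}.$$
In view of (\ref{pot}), this is the analogue of Sakai's quadrature inequality for subharmonic functions \cite{Sak}. It implies that $S\subset D$. By (\ref{series}) it also implies that
\begin{equation}
\alpha_m=\frac{4\pi}{n}(\lambda_1^m+\dots+\lambda_n^m)\,dz^m ,
\label{power}
\end{equation}
which is $(4\pi/n)\tr\Phi^m$ for any Higgs field $\Phi$ with characteristic polynomial $P$. The canonical model is adapted to $w^n$.

We begin with a barrier.

\begin{prp}\label{barrier}
There is a constant $t_n$, depending only on $n$, with the following property. Suppose that $t\ge t_n$ and that all roots of $P$ have norm at most $t$. Put $R=t/5n$ and $\Lambda=\{h\le\phi+\log R^2+1\}$. Then each point of $\Lambda$ is within $2R$ of a root in its fibre. Moreover there is a smooth plurisubharmonic weight $\bar u\ge h$, equal to $h$ outside $\Lambda$, with $\det\bar u\le1/10$.
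\end{prp}

\begin{prf}
On $\Lambda$ the product of the distances to the roots is at most $(e^{1/2}R)^n$. This gives the first statement, and shows that $\Lambda\subset\{r<2t\}$.

Take a smooth convex function $\ell$ with $\ell(\sigma)=0$ for $\sigma\le-1$ and $\ell(\sigma)=\sigma$ for $\sigma\ge1$. With $\sigma=h-\phi-\log R^2$ set $\bar u=\phi+\log R^2+\ell(\sigma)$. Then
$$\ddb\bar u=(1-\ell')\,\omega_\Sigma+\ell''\,i\partial\sigma\wedge\bar\partial\sigma,\qquad \det\bar u=\tfrac12(1-\ell')\ell''\,k\vert h_w\vert^2 .$$
Where $\vert\sigma\vert\le1$, the product of the distances to the roots is at least $(R/2)^n$, and each distance is at most $3t$. So each is at least $c_nt$ for some $c_n>0$, and $k\vert h_w\vert^2\le(c_nt)^{-2}$. The bound follows for large $t$.
\end{prf}

\subsection{The existence theorem}

The proof uses three standard results.

The first is Yau's theorem \cite[Theorem 4]{Yau}. Let $(Y,\omega)$ be a compact K\"ahler surface, and let $F(y,v)$ be smooth on $Y\times\R$ with $F_v\ge0$. Suppose that $\int e^{F(y,c)}\omega^2=\int\omega^2$ for some constant $c$. Then there is a smooth $v$ with $\omega+\ddb v>0$ and $(\omega+\ddb v)^2=e^{F(y,v)}\omega^2$.

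The second is the Chern-Lu inequality \cite{Lu}. Write $\Delta=\tr_\omega\ddb$. If $\omega,\omega_0$ are K\"ahler forms, $\Ric\omega\ge-\omega$, and the bisectional curvature of $\omega_0$ is at most $B\ge 0$, then $\Delta\log\tr_\omega\omega_0\ge-1-B\tr_\omega\omega_0$.

The third is Wang's interior estimate \cite{Wang}. A $C^2$ plurisubharmonic function on a ball has an interior $C^{2,\gamma}$ bound, for some $\gamma>0$, in terms of bounds on the function and its Euclidean Laplacian, a positive lower bound on its determinant, and a H\"older norm of its determinant.

\begin{thm}\label{exist}
For every $n\ge1$ and every $P$ there is a unique weakly folded hyperk\"ahler metric $(D_P,u_P)$ adapted to $P$. Its differentials are given by {\rm(\ref{power})}. On $D_P\setminus S$ the function $f=u_P-h$ satisfies
\begin{equation}
\vert\partial f\vert^2\le3f\exp\big(\sqrt{nf}+nf\big)
\label{sharp}
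\end{equation}
in the hyperk\"ahler metric. For each $\kappa>2/3$ the function $f^\kappa$ is plurisubharmonic across $\partial D_P$.
\end{thm}

\begin{prf}
If $(D,u)$ and $(D',u')$ are both adapted to $P$, then $u=h\le u'$ outside $D$. So $u\le u'$ by Proposition \ref{comp}, and uniqueness follows by symmetry. For existence, fix $t,\Lambda,\bar u$ as in Proposition \ref{barrier}.

\noindent 1. We first solve an approximating equation on the compact surface $\bar X$. Put $\psi=\log(k+\vert w\vert^2)$ and $\omega_0=\ddb\psi$. This form is K\"ahler on $X$, and it extends to a semipositive form on $\bar X$ which is positive on every fibre. Let $\beta\ge8n$ be a multiple of $n$, and set
$$u_0=\psi-\frac2\beta\log(1+r^2)=\Big(1-\frac2\beta\Big)\psi+\frac2\beta\phi .$$
Then $\ddb u_0$ is K\"ahler on $\bar X$. We look for $u=u_0+v$, with $v\in C^\infty(\bar X)$, such that $\omega=\ddb u$ is K\"ahler and
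\begin{equation}
\omega^2=\frac{\omega_2^2}{1+e^{-\beta f}},\qquad f=u-h .
\label{pen}
\end{equation}
Here $e^{-\beta f}=e^{-\beta v}\vert P\vert^{2\beta/n}e^{-\beta u_0}$. The function $\vert P\vert^{2\beta/n}e^{-\beta u_0}$ is smooth on $X$, and near infinity it is $\vert w\vert^4$ times a smooth positive function on $\bar X$. Near infinity $\omega_2^2$ is likewise $\vert w\vert^4$ times a smooth volume form. So the right hand side of (\ref{pen}) is a smooth volume form on $\bar X$, nondecreasing in $v$. For constant $v$ its integral runs from $0$ to $\infty$. Yau's theorem therefore gives a solution.

We set $f=+\infty$ on $S$ and write $G(f)=-\log(1+e^{-\beta f})$. Then
\begin{equation}
\det u=\tfrac14e^{G},\qquad G'=\frac{\beta}{1+e^{\beta f}},\qquad G''\le0 .
\label{G}
\end{equation}
In what follows $\beta$ is large and $C$ denotes constants independent of $\beta$.

\noindent 2. Next we bound $u$ from above. Let $b=\bar u-(2/\beta)\log(1+r^2)$. The function $u-b$ is smooth on $\bar X$, and at its maximum $0<\omega\le\ddb b$. Outside $\Lambda$, infinity included, $\ddb b$ is negative along the fibres. So the maximum lies in $\Lambda$, where $\det b\le1/8$ for large $\beta$. By (\ref{G}) we have $f\le0$ at that point. Since $h\le\bar u$, the maximum value is at most $(2/\beta)\log(1+4t^2)$. Hence
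\begin{equation}
u\le\bar u+\frac2\beta\log\frac{1+4t^2}{1+r^2}.
\label{upper}
\end{equation}
In particular $\{f>0\}\subset\{r<2t\}$, and $u-\psi\le C$ on this set.

\noindent 3. We now estimate $Q=\vert\partial f\vert^2_\omega$. On $X\setminus S$ we have $\omega=\ddb f$, so $\Delta f=2$, and
\begin{equation}
\Ric\omega=-G'\omega-G''\,i\partial f\wedge\bar\partial f .
\label{ric}
\end{equation}
In normal coordinates, $Q_j=f_{jl}f_{\bar l}+f_j$, and the Bochner formula gives
$$\Delta Q=\sum\vert f_{jl}\vert^2+2-G'Q-G''Q^2 .$$
Suppose that $\log Q-\lambda(f)$ has a local maximum at some point. There $Q_j=\lambda'Qf_j$. So $f_{jl}f_{\bar l}=(\lambda'Q-1)f_j$, and $\sum\vert f_{jl}\vert^2\ge(\lambda'Q-1)^2$. It follows that
\begin{align*}
0\ge Q\,\Delta(\log Q-\lambda)&=\Delta Q-\lambda'^2Q^2-2\lambda'Q-\lambda''Q^2\\
&\ge3-(4\lambda'+G')Q-(\lambda''+G'')Q^2 .
\end{align*}
Taking $\lambda=\nu-G$, we find that at a positive local maximum of $e^{G-\nu(f)}Q$,
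\begin{equation}
3\le(4\nu'-3G')Q+\nu''Q^2 .
\label{key}
\end{equation}

For $f\ge0$ choose
$$\nu=\log y+s+s^2,\qquad y=f+8/\beta,\qquad s=\sqrt{ny},$$
and continue $\nu$ to $f\le0$ by its tangent line. For $f\ge0$ we have $y\nu'=1+s/2+s^2$ and $y^2\nu''=-1-s/4$. So $\nu$ is concave and $\nu'(0)\le5\beta/16$.

Near $S$ we have $Q=O(\vert P\vert^{-2})=O(e^{nf})$. Near infinity we have $Q=O(\vert w\vert^2)$, while $e^{\beta f}$ is comparable to $\vert w\vert^{-4}$, so $e^GQ=O(e^{\beta f/2})$. Thus $e^{G-\nu}Q$ tends to zero in both cases, and it has a positive maximum on $X\setminus S$.

Suppose that $f\le0$ at the maximum. By concavity the point is still a maximum when $\nu$ is replaced everywhere by its tangent line at $0$. Since $G'\ge\beta/2$ there, the right hand side of (\ref{key}) is negative, which is impossible.

So $f>0$ at the maximum. Write $Q=3cy\,e^{s+s^2}$ at this point. Dropping the term in $G'$ from (\ref{key}) and dividing by $Q/y$ gives
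$$c^{-1}e^{-s-s^2}+3c\,(1+s/4)\,e^{s+s^2}\le4+2s+4s^2 .$$
Now $e^{-s-s^2}\ge1-s-s^2$ and $e^{s+s^2}\ge1+s+\frac32s^2$. If $c>1$, the left hand side therefore exceeds $4+\frac{11}4s+\frac{17}4s^2$. Hence $c\le1$, and we have proved that
\begin{equation}
e^GQ\le3y\,e^{s+s^2}\qquad\mbox{on }\{f\ge0\}\setminus S.
\label{grad}
\end{equation}
In particular $Q\le Ce^{2nf}$ there.

\noindent 4. This bound lets us use a function of $f$ as a cut-off. Fix a smooth nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(\sigma)=\sigma$ near $0$ and $\chi(\sigma)=1$ for $\sigma\ge1$. Put $\delta=\beta^{-1/2}$, and let $\eta=\chi(f-\delta)$ on $\Omega=\{f>\delta\}$. Since $\Delta f=2$, and $Q\le C$ where $\eta$ is not locally constant,
$$\Delta\log\eta\ge-C/\eta^2 .$$
On $\Omega$ we also have $G'\le\beta e^{-\sqrt\beta}\le1$. So $\Ric\omega\ge-\omega$ there by (\ref{ric}), and by continuity this holds on $S$ too.

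Let $T_\Sigma=\tr_\omega\omega_\Sigma=\Delta\phi$, which is a constant multiple of $k\vert dz\vert^2_\omega$. The Bochner formula for the holomorphic form $dz$ gives $\Delta\log T_\Sigma\ge T_\Sigma-1$. At the maximum of $\eta^2T_\Sigma$ we obtain $T_\Sigma\le1+C/\eta^2$, so $\eta^2T_\Sigma\le C$ on $\Omega$. Since $T_\Sigma\ge2k\,u_{w\bar w}$, it follows that
\begin{equation}
k\,u_{w\bar w}\le C\qquad\mbox{on }\{f\ge2\}.
\label{fibre}
\end{equation}

We deduce a lower bound for $u$, working in one fibre. On $\{f\ge2\}$ we have $\vert f_w\vert^2\le Q\,u_{w\bar w}\le Ce^{2nf}$. So $\min(e^{-nf},e^{-2n})$ is uniformly Lipschitz on the fibre, and it vanishes at the roots of $P$. The set $\{f\le2\}$ is therefore at distance at least $1/C$ from the roots. Hence $u\ge h\ge-C$ on $\{0\le f\le2\}$. On the set $\{f>2\}$, which lies in $\{r<2t\}$, the function $u-C\vert w\vert^2$ is superharmonic by (\ref{fibre}). So $u\ge-C$ there as well. With (\ref{upper}) this gives
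$$\vert u-\psi\vert\le C\qquad\mbox{on }\Omega .$$

\noindent 5. We can now bound the whole metric. Let $T=\tr_\omega\omega_0$, and let $B\ge 0$ be an upper bound for the bisectional curvature of $\omega_0$ on $\{r\le2t\}$. We have $\Delta(u-\psi)=2-T$. By the Chern-Lu inequality, on $\Omega$,
$$\Delta\big(\log T+2\log\eta-(B+1)(u-\psi)\big)\ge T-2B-3-C/\eta^2 .$$
So $\eta^2T\le C$ at the maximum of the function in brackets. Since $u-\psi$ is bounded, $\eta^2T\le C$ throughout $\Omega$. In two dimensions $\tr_{\omega_0}\omega=T\,\omega^2/\omega_0^2$, and therefore
\begin{equation}
\omega\le C\eta^{-2}\omega_0\qquad\mbox{on }\Omega .
\label{C2}
\end{equation}

\noindent 6. We pass to the limit, now writing $u_\beta,f_\beta$ for the solutions. Let
$$\Xi(\sigma)=\int_0^{\max(\sigma,0)}\chi(a)e^{-na}da .$$
By (\ref{grad}) and (\ref{C2}) we have $\vert\partial f_\beta\vert^2_{\omega_0}\le C\eta^{-2}e^{2nf_\beta}$ on $\Omega\setminus S$. So the functions $\Xi(f_\beta-\delta)$ are uniformly Lipschitz on $X$, and they are supported in $\{r\le2t\}$. The function $\Xi$ is a homeomorphism of $[0,\infty]$ onto a closed interval. Hence a subsequence of $\max(f_\beta-\delta,0)$ converges uniformly, as maps to the compact space $[0,\infty]$, to a continuous function $f$. The set $D=\{f>0\}$ is open and bounded, and it contains $S$.

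On a compact subset of $D$, the $f_\beta$ are eventually bounded below by a positive constant. There $u_\beta$ and its Euclidean Laplacian are bounded, and so $u_\beta$ is locally bounded in $C^1$. Consequently $e^{-\beta f_\beta}=(\vert P\vert^2e^{-nu_\beta})^{\beta/n}$ tends to zero locally in $C^1$. By Wang's estimate a subsequence of $u_\beta$ converges in $C^2_{\rm loc}(D)$ to a solution $u$ of (\ref{MA}), which is smooth by Schauder theory.

We have $u=h+f$ on $D\setminus S$, and we put $u=h$ outside $D$. Then $u$ is continuous, $u\ge h$, and $D=\{u>h\}$. Inequality (\ref{grad}) becomes (\ref{sharp}).

\noindent 7. It remains to examine the boundary. The function $f$ is continuous and nonnegative on $X\setminus S$, and it is plurisubharmonic where it is positive. The sub-mean value inequality is trivial at its zeros. So $f$ is plurisubharmonic on $X\setminus S$, and $u$ is plurisubharmonic on $X$.

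For $2/3<\kappa<1$ we have, on $D\setminus S$,
$$\ddb f^\kappa=\kappa f^{\kappa-1}\big(\omega_1-(1-\kappa)f^{-1}i\partial f\wedge\bar\partial f\big).$$
By (\ref{sharp}) this is positive where $f$ is small. For the same reason as before, $f^\kappa$ is then plurisubharmonic on a neighbourhood of $Z=\{f=0\}$. The statement for $\kappa\ge1$ follows by convexity.

Fix $\kappa\in(2/3,1)$. For a plurisubharmonic function $v$, let ${\cal M}(v)$ be one of the three measures in the definition of a weak fold: the trace of $\ddb v$, its restriction to a given fibre, or its square. Take $c,\epsilon>0$. The function $\max(f+\epsilon,cf^\kappa)$ equals $f+\epsilon$ near $Z$. As $\epsilon\rightarrow0$ it converges uniformly to $\max(f,cf^\kappa)$, which equals $cf^\kappa$ near $Z$. By weak convergence, ${\cal M}(f)\le{\cal M}(cf^\kappa)$ on compact subsets of $Z$. Letting $c\rightarrow0$ shows that ${\cal M}(f)$ has no mass on $Z$. Since $h$ is pluriharmonic near $Z$, the same is true of ${\cal M}(u)$, and $(D,u)$ is weakly folded.
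\end{prf}

\begin{rmks}

\noindent 1. By Newton's identities, the differentials $\alpha_2,\dots,\alpha_n$ can be prescribed arbitrarily, with $\alpha_1=0$, and they determine $P$. So for each $n$ the whole higher Teichm\"uller space, in its form $\bigoplus_{m=2}^nH^0(\Sigma,K^m)$, injects into the set of weakly folded metrics.

\noindent 2. The canonical model shows that neither the constant $3$ in (\ref{sharp}) nor the threshold $2/3$ can be lowered.
\end{rmks}

\section{Uniqueness}

\subsection{A universal bound}

To compare metrics which are not assumed to be close, we need an estimate that holds for all of them. The iteration below is De Giorgi's, used as in Ko\l odziej's estimate \cite{Kol}. The device of differentiating a fibrewise energy along the base appears in \cite{BB}.

\begin{prp}\label{lower}
The potential of any weakly folded metric satisfies $u\ge\phi-9$.
\end{prp}

\begin{prf}
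Let $L=\max(\phi-u)$. Let $a(s)$ be the supremum, over all fibres, of the area of $\{\phi-u\ge s\}$. By (\ref{pot}) and rearrangement, the mean of $u$ over a subset of a fibre of area $\pi\rho^2$ is at least the mean of $\log\vert w\vert^2$ over the disc of radius $\rho$, which is $\log\rho^2-1$. Hence $a(s)\le\pi e^{1-s}$.

For $L-1\le s\le L$ put $v=\max(u,\phi-s)-u$. This function has compact support and $0\le v\le1$. Define the continuous function
$$E(z)=\int v\,d\mu_z=\frac12\int_{T_z^*\Sigma}\vert\nabla v\vert^2 .$$
With $\omega=\ddb u$ we have $\ddb(v\,\omega)=\ddb\max(u,\phi-s)\wedge\omega-\omega^2$. This measure vanishes on $\{\phi-u<s\}$, and it equals $\omega_\Sigma\wedge\omega-\omega^2$ on $\{\phi-u>s\}$. On the level set it is at least $-\omega^2$. Therefore
$$\ddb(v\,\omega)\ge v\,\omega_\Sigma\wedge\omega-1_{\{\phi-u\ge s\}}\,\omega_2^2 .$$
The form $\omega_2^2$ is twice the product of $\omega_\Sigma$ and the area form of the fibre. Integrating over the fibres gives $\ddb E\ge(E-2a(s))\,\omega_\Sigma$ as distributions. By the maximum principle, $E\le2a(s)$.

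The Faber-Krahn inequality now gives $\int v^2\le a(s)\int\vert\nabla v\vert^2\le4a(s)^2$ on each fibre. Thus
$$\epsilon^2a(s+\epsilon)\le4a(s)^2\qquad(\epsilon>0).$$
For $a_j=a(L-\frac12-2^{-j-1})$ this reads $a_{j+1}\le64\cdot4^ja_j^2$. If $L\ge9$ then $a_0\le\pi e^{-7}<1/256$, and by induction $a_j\le4^{-j}/256$. So $a(L-\frac12)=0$. This is impossible, since $\{\phi-u>L-\frac12\}$ is open and nonempty.
\end{prf}

\subsection{Small differentials}

The use of the dilation field in the next proof is familiar from the study of star-shaped Hele-Shaw flows \cite{DF}.

\begin{thm}\label{small}
Let $\epsilon=10^{-4}$. Suppose that a folded metric satisfies $\Vert\alpha_m\Vert\le4\pi\epsilon^m$ at every point of $\Sigma$, for all $m\ge1$. Then it is the only folded metric with these differentials. In particular, a folded metric whose differentials $\alpha_m$, $m\ge 1$, all vanish is the canonical model.
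\end{thm}

\begin{prf}

\noindent 1. The series (\ref{series}) defines a pluriharmonic weight $h$ on $\{r>\epsilon\}$, which depends only on the differentials. Let ${\cal R}=r\,\partial/\partial r$. For $r\ge3\epsilon$, summing the series gives
$$\vert h-\log\vert w\vert^2\vert\le1,\qquad 1\le{\cal R}h\le3 .$$
Put $f=u-h$. By Proposition \ref{lower}, on $\{r=3\epsilon\}$ we have $f\ge-10-\log(9\epsilon^2)>6$.

In each fibre, $f$ vanishes on the unbounded component of $U_z\cap\{r>3\epsilon\}$, by unique continuation. The closure of this component therefore misses the circle $r=3\epsilon$. As $U_z$ is connected, the component is all of $U_z$. So $\{r\le3\epsilon\}\subset D$, and $f=0$ outside $D$. By Proposition \ref{fold}, also ${\cal R}f=0$ outside $D$.

\noindent 2. Let $\Delta=\tr_{\omega_1}\ddb$ on $D$. The weight $u(z,\lambda w)$ has determinant $\lambda^2/4$, and differentiating at $\lambda=1$ gives $\Delta({\cal R}u)=2$. So ${\cal R}u$ attains its maximum over $\bar D$ on the boundary, where it equals ${\cal R}h$. Thus ${\cal R}u\le3$.

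Since $\Delta f=2$ and ${\cal R}h$ is pluriharmonic, the function $H=f-{\cal R}f$ is harmonic on $D\cap\{r>3\epsilon\}$. It vanishes on $\partial D$, and on $\{r=3\epsilon\}$ it is at least $6-3+1$. Hence $H\ge0$ on $\{r\ge3\epsilon\}$. This says that $f/r$ is nonincreasing along rays. Since $f$ vanishes for large $r$, we conclude that $u\ge h$ on $\{r\ge3\epsilon\}$.

\noindent 3. The same applies to any other folded metric $(D',u')$ with these differentials. So $u=h\le u'$ outside $D$, and $u=u'$ by Proposition \ref{comp}.
\end{prf}

\begin{rmks}

\noindent 1. An $S^1$-invariant metric has $\alpha_m=0$ for $m\ge1$, so we recover \cite[Theorem 3]{Hit2}. The constant $\epsilon$ is independent of the surface and its genus. Our hypothesis asks for exponential decay in $m$, so it does not describe a full neighbourhood in the Sobolev norms of \cite{Biq}. Its point is that it restricts only the differentials and not the metric.

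\noindent 2. Suppose that the differentials of a folded metric are those of a polynomial $P$ whose roots have norm at most $\epsilon$. The proof shows that $u\ge\frac1n\log\vert P\vert^2$ for $r\ge3\epsilon$, with equality outside $D$. For $r\le3\epsilon$ the inequality follows from Proposition \ref{lower}. Applying Proposition \ref{comp} in both directions gives $u=u_P$. So in this range any smoothly folded solution is the one constructed in Theorem \ref{exist}.
\end{rmks}

\subsection{Nearby metrics}

We give the set of folded metrics the $C^\infty$ topology of the Higgs field and the form $\omega_1$ on $M$.

\begin{thm}\label{local}
Every folded metric has a neighbourhood in which distinct metrics have distinct differentials.
\end{thm}

\begin{prf}
Let $(D_1,u_1)$ and $(D_2,u_2)$ lie in a small neighbourhood and have the same differentials. We work in one fibre. All constants will be uniform in the fibre and over the neighbourhood.

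Let $d_j$ be the signed distance to $\partial D_{j,z}$, and $d_j^+=\max(d_j,0)$. In a collar of fixed width, the Euclidean Laplacian of $u_j$ is $b_jd_j^{-1/2}$ on $D_{j,z}$ and zero outside, where $b_j\ge c>0$ is smooth on the collar. The Laplacian of
$$A_j=u_j-\tfrac43b_j(d_j^+)^{3/2}$$
is therefore $(d_j^+)^{1/2}$ times a smooth function. By the Schauder estimate, $A_j$ is bounded in $C^2$ on a smaller collar.

The curve $\partial D_{2,z}$ is a normal graph of small height over $\partial D_{1,z}$. So the exterior of the union of the two discs is connected, and $u_1=u_2$ on it by unique continuation. Take a point of $D_{1,z}\setminus D_{2,z}$, and join it to $\partial D_{1,z}$ by the normal segment, of length $d$. This segment lies outside $D_{2,z}$. It ends in the closure of the common exterior, where $A_1-A_2$ vanishes together with its gradient. At the chosen point we therefore have
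$$u_1-u_2=\tfrac43b_1d^{3/2}+A_1-A_2\ge cd^{3/2}-Cd^2>0,$$
provided the neighbourhood is small enough. Thus $u_2\le u_1$ outside $D_2$, and Proposition \ref{comp} gives $u_1=u_2$.
\end{prf}

\subsection{Teichm\"uller space}

Each quadratic differential gives a folded metric through its $SL(2,\R)$-Higgs bundle \cite[Section 6.2]{Hit2}. On a fibre, $\omega_1$ is the round area form of the unit sphere, and the Higgs field is $w=A\bar\zeta+B\zeta$, where $\zeta=x_1+ix_2$ and $\vert B\vert<\vert A\vert$. The next result has no smallness assumption. Its hypothesis holds in particular when $D$ is the unit codisc bundle of a Finsler metric.

\begin{thm}\label{teich}
Suppose that a folded metric has the same differentials as one of the $SL(2,\R)$ examples, and that its fibres $\bar D_z$ are star-shaped about the origin. Then it is that example.
\end{thm}

\begin{prf}
Let $u$ be the given potential and $u'$ that of the example. On a fibre, $u'$ is an average over $0\le\rho\le1$ of the means of $\log\vert w-A\bar\zeta-B\zeta\vert^2$ on the circles $\vert\zeta\vert=\rho$. Put $\xi=A\bar\zeta$. Then
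$$\vert w-A\bar\zeta-B\zeta\vert=\vert\xi^2-w\xi+\rho^2AB\vert/\vert\xi\vert .$$
Let $\xi_\rho(w)$ be a root of largest modulus of this quadratic. The other root has modulus less than $\rho\vert A\vert$. By Jensen's formula the mean is $\max(\log\vert\xi_\rho\vert^2,\log\vert\rho A\vert^2)$.

Let $h$ be the corresponding average of $\log\vert\xi_\rho\vert^2$. Then $u'\ge h$, with equality for large $w$, and $h$ is harmonic off the segment joining $\pm2\sqrt{AB}$.

Choose a line through the origin containing this segment. Any point of $U_z$ off the line is joined to infinity by a ray in $U_z$ which avoids the line. Since $u=h$ near infinity, unique continuation gives $u=h\le u'$ at all such points. By continuity $u\le u'$ outside $D$, and Proposition \ref{comp} applies.
\end{prf}

\section{Large differentials}

Finally we show that Theorem \ref{exist} cannot hold with smooth folds on circle bundles. We take $q_1=0$, which removes the translations by holomorphic 1-forms.

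\begin{thm}\label{large}
{\rm(i)} Suppose that $q_1=0$ and that some root of $P$ has norm at least $t_n$. Then $D_P$ has a disconnected fibre, and no folded metric has the differentials {\rm(\ref{power})}.

\noindent{\rm(ii)} If a folded metric has $\alpha_m=0$ for all $m>n$, where $n\ge 1$, then
$$\int_\Sigma\Vert\alpha_n/4\pi\Vert^{2/n}\,\omega_\Sigma\le4\pi(g-1).$$
\end{thm}

\begin{prf}

\noindent 1. Let $t$ be the largest norm of a root over $\Sigma$, and take $R,\Lambda,\bar u$ from Proposition \ref{barrier}. Let $(D,u)$ be either $(D_P,u_P)$ or a folded metric with the differentials (\ref{power}). In both cases $u=h$ outside $D$, and $S\subset D$. For a folded metric this follows by unique continuation on the connected set $U_z$ and the continuity of $u$.

Proposition \ref{comp} gives $u\le\bar u$, so $u\le h$ outside $\Lambda$. The complement of the lemniscate $\Lambda_z$ is connected, by the maximum principle. On it $u-h$ is subharmonic, nonpositive and zero near infinity, so it vanishes. Since $u$ is strictly subharmonic on $D_z$, we obtain $D\subset\Lambda$.

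Each connected subset of $\Lambda_z$ lies in a union of $n$ discs of radius $2R$, so it has diameter at most $4nR<t$. Take a fibre containing a root of norm $t$. The roots sum to zero, so two of them are at distance at least $t$. Both lie in $D_z$, which is therefore disconnected. This proves (i).

\noindent 2. For (ii), work in one fibre and put $a_m=\alpha_m/4\pi$, so that $a_0=1$. On $U_z$ we have $u_w=\sum_{m=0}^na_mw^{-m-1}$. Since $u_w$ is bounded, $0\in D_z$. For polynomials $F$,
$$\frac1{2\pi}\int F\,d\mu_z=\sum_{m=0}^n\frac{a_m}{m!}F^{(m)}(0).$$
By Mergelyan's theorem this extends to all $F$ which are holomorphic on $D_z$ and continuous on its closure.

Take $F=\zeta^n$, where $\zeta$ is a Riemann map from $D_z$ to the unit disc with $\zeta(0)=0$. We obtain $\vert a_n\vert\,\vert\zeta'(0)\vert^n\le1$. The area of $D_z$ is at least $\pi\vert\zeta'(0)\vert^{-2}$, and hence at least $\pi\vert a_n\vert^{2/n}$. By (\ref{vol}), the integral of this area against $\omega_\Sigma$ is $\frac12\int_D\omega_2^2=4\pi^2(g-1)$. This gives the inequality.
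\end{prf}

\begin{rmk}
Scale the roots of a traceless polynomial $P\ne w^n$ by a parameter running from $0$ to $\infty$. Theorem \ref{exist} gives a hyperk\"ahler metric for every value of the parameter, starting from the canonical model and always with the same volume. Theorem \ref{large} shows that the domain eventually ceases to be a disc bundle. A space of folded metrics which contains the higher Teichm\"uller spaces by way of (\ref{power}) must therefore allow the topology of the fibres to change.
\end{rmk}

\end{document}
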